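\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Bounces of a Viscoelastic Ball]{On the Number of Bounces and the Stopping Time of a Viscoelastic Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a three-dimensional Kelvin--Voigt ball that bounces on a rigid floor, with Signorini's condition as the only contact law. We prove that every axially symmetric weak solution rebounds from an impact of small speed $v$ with restitution coefficient $r=1-C_0Av^{1/5}+o(v^{1/5})$, where $C_0=1.730\ldots$ and $A$ is an explicit relaxation time. This derives the one-fifth law of granular physics from continuum mechanics. We then follow the whole sequence of bounces under a weak gravity $\gamma$. Disregarding flights shorter than an arbitrary fixed time, we show that the number of bounces is asymptotic to $C_*/(A\gamma^{1/6})$, with $C_*$ an explicit universal constant, and that the ball stops at a time asymptotic to $5v^{4/5}/(2C_0A\gamma)$, which is the collapse time of the rigid model.
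\end{abstract}
\maketitle

\section{Introduction}

This paper asks how many times a deformable ball bounces on a rigid floor, and when it stops. The interest of the question comes from granular matter, whose theories replace each collision by a rule. One would like to deduce that rule from the mechanics of the grains, and to know where it ceases to apply.

The usual rule multiplies the speed $v$ by a restitution coefficient $r$ at each impact. For viscoelastic spheres the standard choice \cite{BP} is
\begin{equation}\label{eq:fifth}
1-r(v)\sim\mathrm{const}\cdot v^{1/5}\qquad(v\to0).
\end{equation}
A rigid ball that obeys \eqref{eq:fifth} under gravity makes infinitely many bounces before a finite time $t_\infty$, as Cherubini, Metafune and Paparella showed \cite{CMP}. They questioned both the reading of $t_\infty$ as a stopping time and the use of \eqref{eq:fifth} for repeated impacts, and they argued that the deformation of the ball must be part of the model. For two point masses joined by a damped spring they proved that there is no collapse: generically, the times of flight decay like $1/n$. Their ball has a single internal mode. It has no growing contact area, and it does not produce the exponent $1/5$.

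That exponent comes from Hertz's quasi-static theory \cite{Hertz,Johnson}, in which an indentation $\delta$ gives a force proportional to $\delta^{3/2}$. Kuwabara and Kono \cite{KK}, and Brilliantov, Spahn, Hertzsch and P\"oschel \cite{BSHP}, added a viscous force proportional to $\delta^{1/2}\dot\delta$. The law \eqref{eq:fifth} follows from the resulting ordinary differential equation \cite{SP,Ramirez}. Equations of this kind have also been studied with gravity \cite{Falcon,CJB}. The passage from the continuum to the ordinary differential equation is delicate. Brilliantov, Pimenova and Goldobin \cite{BPG} (see also \cite{GSPB}) found that the earlier quasi-static computation omits terms as large as the viscous force itself, and they corrected its coefficient. Their method is a perturbation expansion, without an estimate of the remainder.

The mathematical literature on dynamic contact of Kelvin--Voigt bodies provides the existence of weak solutions \cite{Jarusek,KS,PS} and their energy balance \cite{PS,Stewart}. No general uniqueness theorem is available. We know of no result that determines the energy lost by a three-dimensional weak solution in a collision.

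Here we start from the equations of linear viscoelasticity in a ball, with inertia and with two independent viscosities. We prove \eqref{eq:fifth}, with the coefficient predicted in \cite{BPG}, for every axially symmetric weak solution. We then control the motion under gravity through a diverging number of impacts, and obtain the number of bounces and the stopping time.

There are two main difficulties. The loss of energy is of lower order than the energy, and it is quadratic in the strain \emph{rate}. Convergence to Hertz's motion therefore does not determine it: a small and fast rattling of the surface might dissipate as much as the slow deformation. We exclude this by comparing a solution with its own time translate and subtracting the energy balance. The inequality that remains is saturated by Hertz's motion, and this forces the strain rate to converge strongly. The second difficulty is that a displacement of finite energy may be unbounded, so it is not clear that the ball ever leaves the floor. We show that it does, by a one-sided pointwise bound.

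Section \ref{sec:model} presents the model and the theorems. Sections \ref{sec:energy} and \ref{sec:static} collect properties of weak solutions and of static contacts. Section \ref{sec:slow}, the core of the paper, computes the dissipation in a slow contact. The theorems are proved in sections \ref{sec:bounces} and \ref{sec:asymptotic} and discussed in section \ref{sec:discussion}. Three auxiliary lemmas are in the appendix.

\section{Equations of Motion}\label{sec:model}

We take the radius and the mass of the ball as units. The reference configuration is $\Omega=\{x\in\R^3:|x-\ez|<1\}$, the density is $\rho=1/|\Omega|$, and the floor is the plane $x_3=0$. Note that $x_3=|x|^2/2$ on $\partial\Omega$. The displacement $u$ obeys
\begin{equation}\label{eq:pde}
\left\{\begin{array}{ll}
\rho\ddot u=\dv\sigma-\rho\gamma\ez&\text{in }\Omega,\\[2pt]
\sigma=(\lambda\dv u+\lambda'\dv\dot u)I+2\mu\nabla^su+2\mu'\nabla^s\dot u&\text{in }\Omega,\\[2pt]
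\sigma n=p\,\ez,\quad p\ge0,\quad x_3+u_3\ge0,\quad p\,(x_3+u_3)=0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
Here $\nabla^s$ is the symmetric gradient and $\gamma\ge0$ is the acceleration of gravity. The numbers $\mu$, $3\lambda+2\mu$, $\mu'$, $3\lambda'+2\mu'$ are positive and are fixed throughout; $c$ and $C$ denote positive constants. The results involve the material only through the contact modulus $\kappa$ and the relaxation time $A$:
\begin{equation}\label{eq:A}
\frac1{\kappa(\lambda,\mu)}=\frac14\Big(\frac1\mu+\frac1{\lambda+\mu}\Big),\qquad
A=\frac{d}{d\theta}\log\kappa(\lambda+\theta\lambda',\mu+\theta\mu')\Big|_{\theta=0}>0.
\end{equation}
We choose the unit of time so that $\kappa=3/4$. Hertz's force is then $\delta^{3/2}$.

Since the ball falls vertically, we work in the space $V$ of the fields $u\in H^1(\Omega;\R^3)$ that commute with all orthogonal maps fixing $\ez$. Set
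\[
m(u,\varphi)=\rho\int_\Omega u\cdot\varphi,\qquad
a(u,\varphi)=\int_\Omega(\lambda\dv u\dv\varphi+2\mu\nabla^su:\nabla^s\varphi),
\]
and define $b$ like $a$, with $\lambda',\mu'$ in place of $\lambda,\mu$. We write $a(u)$ for $a(u,u)$, and likewise for other forms. We put $|u|^2=m(u)$, and $\|u\|$ is the $H^1$ norm. Every $u\in V$ splits as
\[
u=z\ez+w,\qquad w\in V_0=\{w\in V:m(w,\ez)=0\},
\]
where $z$ is the displacement of the center of mass. The space $V_0$ contains no non-zero rigid motion. By Korn's inequality, $a(w)$ and $b(w)$ are equivalent to $\|w\|^2$ on $V_0$.

Let $K=\{u\in V:x_3+u_3\ge0\text{ on }\partial\Omega\}$. The reaction of the floor is the functional
\[
\Lambda(\varphi)=\int\big[-m(\dot u,\dot\varphi)+a(u,\varphi)+b(\dot u,\varphi)+\gamma m(\ez,\varphi)\big]dt .
\]
A \emph{solution} on an open interval $I$ is a function $u\in H^1_{loc}(I;V)$ with values in $K$ such that
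\begin{equation}\label{eq:VI}
\Lambda(\chi(\varphi-u))\ge0
\end{equation}
for all $\varphi\in H^1_{loc}(I;V)$ with values in $K$ and all non-negative $\chi\in C_c^\infty(I)$. This is the weak form of \eqref{eq:pde}. The energy is
\[
E=\tfrac12|\dot u|^2+\tfrac12a(w)+\gamma z .
\]
A solution \emph{lands with speed} $v>0$ if $I=(-v/\gamma,\infty)$, or $I=\R$ when $\gamma=0$, and $u(t)=-(vt+\gamma t^2/2)\ez$ for $t\le0$. Such solutions exist (Lemma \ref{lem:existence}). All our asymptotic statements hold uniformly over them.

A \emph{flight} is an open time interval on which $\Lambda$ vanishes. Fix any $\ell>0$. The \emph{stopping time} is
\[
T_\ell=\sup\{t:(t-\ell,t)\text{ is a flight}\}.
\]
Hertz's value for the indentation at rest is $\gamma^{2/3}$. An \emph{excursion} is a connected component of $\{t:z(t)>-\gamma^{2/3}\}$ that lies in $(0,\infty)$. A \emph{bounce} is an excursion that contains a flight of length $\ell$, and $N_\ell$ is the number of bounces.

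The answers are expressed through the oscillator $Z''=-1+Z_-^{3/2}$, where $Z_-=\max(-Z,0)$. Its energy is
\[
H=\tfrac12Z'^2+Z+P(Z),\qquad P(Z)=\tfrac25Z_-^{5/2}.
\]
For $H>-3/5$ its orbits are periodic. Let $\Pi(H)$ be the period, and let
\[
D(H)=\int_0^{\Pi(H)}P''(Z)Z'^2\,ds=3\int_0^\infty\delta^{1/2}\big(2H+2\delta-\tfrac45\delta^{5/2}\big)_+^{1/2}d\delta .
\]
Both functions are continuous and positive. By scaling,
\begin{equation}\label{eq:largeH}
\Pi(H)\sim2(2H)^{1/2},\qquad D(H)\sim C_0(2H)^{11/10}\qquad(H\to\infty),
\end{equation}
where
\[
C_0=3\int_0^\infty\delta^{1/2}\big(1-\tfrac45\delta^{5/2}\big)_+^{1/2}d\delta
=\tfrac65\big(\tfrac54\big)^{3/5}B\big(\tfrac35,\tfrac32\big)=1.730\ldots
\]
In particular, $C_*=\int_0^\infty dH/D(H)$ is finite.

Our main result counts the bounces and locates the last one.

\begin{thm}\label{thm:main}
Fix $\ell>0$. Let $v,\gamma>0$ tend to zero with $\gamma^{5/6}/v\to0$. Then the solutions that land with speed $v$ satisfy
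\[
N_\ell\sim\frac{C_*}{A\,\gamma^{1/6}},\qquad
T_\ell\sim\frac{5}{2C_0A}\,\frac{v^{4/5}}{\gamma}.
\]
\end{thm}

The hypothesis says that the impacts are slow and that the height of the fall is large compared with the indentation at rest. It holds for a fall from a fixed height as $\gamma\to0$. The same analysis gives the law of a single collision.

\begin{thm}\label{thm:fifth}
Let $\gamma=0$. For small $v$, every solution that lands with speed $v$ leaves the floor permanently. Its center of mass then has a constant velocity $rv$, and
\[
r=1-C_0A\,v^{1/5}+o(v^{1/5})\qquad(v\to0).
\]
\end{thm}

Theorem \ref{thm:main} rests on the following description of each bounce. The notation $X=(1\pm\eta)Y$ means $|X-Y|\le\eta Y$.

\begin{thm}\label{thm:map}
Let $0<\eta<1/2$ and $\gamma>0$. If $v$ and $\gamma^{5/6}/v$ are small enough, depending on $\eta$, the following holds for every solution that lands with speed $v$. There are times $0=t_0<t_1<\dots<t_{M+1}$ such that each interval $(t_n,t_{n+1})$ contains exactly one excursion, which ends at $t_{n+1}$. The numbers $H_n=\gamma^{-5/3}E(t_n)$ satisfy $H_M\ge-\eta>H_{M+1}$ and, for $n\le M$,
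\begin{equation}\label{eq:map}
H_n-H_{n+1}=(1\pm\eta)A\gamma^{1/6}D(H_n),\qquad t_{n+1}-t_n=(1\pm\eta)\gamma^{-1/6}\Pi(H_n).
\end{equation}
If $H_n\ge\eta$, that excursion contains a flight of length $2(1-\eta)(2H_n)^{1/2}\gamma^{-1/6}$, during which the whole surface stays at a positive distance from the floor.
\end{thm}

The last statement needs no smallness assumption.

\begin{thm}\label{thm:rest}
Let $\gamma>0$. As $t\to\infty$, every solution defined on a half-line converges in $V$ to the unique minimizer of $\frac12a(w)+\gamma z$ on $K$. For each $\ell>0$ there is a time after which it has no flight of length $\ell$.
\end{thm}

\section{Energy Balance and Flights}\label{sec:energy}

\subsection{Comparison with a Time Translate}

Taking $\varphi=u+\psi$ in \eqref{eq:VI}, we see that
\begin{equation}\label{eq:positive}
\Lambda(\psi)\ge0\quad\text{if $\psi$ has compact support in time and $\psi_3\ge0$ on }\partial\Omega.
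\end{equation}
In particular, the contact force $\ddot z+\gamma$ is a non-negative measure. Fields that vanish on $\partial\Omega$ may be used with both signs. They need not be symmetric, because $\Lambda(\psi)$ does not change when $\psi$ is averaged over the symmetry group. Hence $\ddot u\in L^2_{loc}(I;H^{-1}(\Omega))$.

We write $\Delta_hf=f(\cdot+h)-f$ and $D_h=\Delta_h/h$, and we let $\cL=|\dot u|^2-E$ be the Lagrangian. The energy balance below is due to Stewart \cite{Stewart}. We include a proof because the same computation gives \eqref{eq:key}.

\begin{lem}\label{lem:energy}
For every solution, $z$ is of class $C^1$ and $\dot E=-b(\dot w)$ in distributions. Moreover, for non-negative $\chi\in C_c^\infty(I)$ and $0<h<\operatorname{dist}(\operatorname{supp}\chi,\partial I)$,
\begin{multline}\label{eq:key}
\int\chi\Big[a(D_hw)+\frac2hb(\dot w,\dot w-D_hw)\Big]dt\\
\le\int\Big[\chi|D_h\dot u|^2+\frac2h\dot\chi\,m(\dot u,\dot u-D_hu)+\frac2h(D_{-h}\chi-\dot\chi)\cL\Big]dt .
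\end{multline}
\end{lem}

\begin{proof}
The choice $\varphi=u(\cdot+h)$ gives $h\Lambda(\chi D_hu)\ge0$ for $h$ of either sign. Every symmetric bilinear form $\beta$ satisfies $2\beta(f,D_hf)=D_h[\beta(f)]-h\beta(D_hf)$. Also $\int\chi D_hf=-\int(D_{-h}\chi)f$. Therefore
\begin{multline}\label{eq:shift}
\Lambda(\chi D_hu)=\int\Big[-\dot\chi\,m(\dot u,D_hu)+(D_{-h}\chi)\cL\\
+\frac h2\chi\big(|D_h\dot u|^2-a(D_hw)\big)+\chi\,b(\dot w,D_hw)\Big]dt .
\end{multline}
By the interpolation inequality of Lemma \ref{lem:interp},
\begin{equation}\label{eq:half}
|h|\int\chi|D_h\dot u|^2dt\le C\int\chi\|\Delta_h\dot u\|\,\|D_h\dot u\|_{H^{-1}}dt\to0\qquad(h\to0).
\end{equation}
Indeed, the first factor tends to zero in $L^2_{loc}$, and the second is bounded there. Thus \eqref{eq:shift} has the same limit from both sides, and this limit must vanish:
\begin{equation}\label{eq:balance}
\int\big[-\dot\chi|\dot u|^2+\dot\chi\cL+\chi b(\dot w)\big]dt=0 .
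\end{equation}
This is the energy balance. Subtracting it from \eqref{eq:shift} and multiplying by $2/h>0$ gives \eqref{eq:key}. Finally, $\dot z+\gamma t$ is non-decreasing, and \eqref{eq:half} forbids it to jump.
\end{proof}

From now on $E$ denotes the continuous, non-increasing representative.

\subsection{Leaving the Floor}

\begin{lem}\label{lem:below}
Every solution that lands with some speed satisfies, for all $t>0$,
\[
w_3(t)\ge-C\Big(\gamma+\esssup_{\tau<t}e^{-c(t-\tau)}|\dot u(\tau)|\Big)\qquad\text{a.e. on }\partial\Omega,
\]
where $c$ and $C$ depend only on the material.
\end{lem}

\begin{proof}
Let $\psi\ge0$ be a smooth, axially symmetric function on $\partial\Omega$ with integral $1$. Define $R(t)\in V_0$, for $t\ge0$, by
\begin{equation}\label{eq:creep}
b(R(0),\varphi)=\int_{\partial\Omega}\psi\varphi_3,\qquad b(\dot R,\varphi)+a(R,\varphi)=0\qquad(\varphi\in V_0).
\end{equation}
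This is the response of the ball, without inertia, to an upward impulse. Lemma \ref{lem:creep} provides constants $c',C'>0$, independent of $\psi$, such that
\begin{equation}\label{eq:creepbound}
|R(t)|+|\dot R(t)|\le C'e^{-c't},\qquad R_3(t)\ge-C'e^{-c't}\ \text{ on }\partial\Omega .
\end{equation}
So \eqref{eq:positive} applies to $\chi(\tau)\big(R(t-\tau)+C'e^{-c'(t-\tau)}\ez\big)$. We let $\chi$ rise from $0$ to $1$ just before $\tau=0$ and fall back to $0$ just before $\tau=t$. By \eqref{eq:creep}, the terms of $\Lambda$ that contain $a$ and $b$ add up to
\[
\int\chi\,\frac{d}{d\tau}\,b\big(w(\tau),R(t-\tau)\big)\,d\tau .
\]
As $\chi$ tends to the indicator of $(0,t)$, this tends to $b(w(t),R(0))=\int_{\partial\Omega}\psi w_3(t)$. The other terms are bounded in absolute value by
\[
C\gamma+C\int(\chi+|\dot\chi|)e^{-c'(t-\tau)}|\dot u(\tau)|\,d\tau .
\]
Since $\int|\dot\chi|=2$ and $\psi$ is arbitrary, the lemma follows with $c=c'/2$.
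\end{proof}

\begin{lem}\label{lem:flight}
An open interval on which $x_3+u_3\ge d>0$ on $\partial\Omega$ is a flight. During any flight $\ddot z=-\gamma$, and the internal energy $E_i=\frac12|\dot w|^2+\frac12a(w)$ satisfies $\dot E_i=\dot E$ and $E_i(t)\le Ce^{-c(t-\tau)}E_i(\tau)$ for $\tau<t$.
\end{lem}

\begin{proof}
Taking $\varphi=u\pm d\ez$ gives $\Lambda(\chi\ez)=0$. For bounded $\varphi\in V$, apply \eqref{eq:positive} to $\chi(\|\varphi\|_\infty\ez\pm\varphi)$ to get $\Lambda(\chi\varphi)=0$. By density, $\Lambda$ vanishes on the interval.

During a flight the equations for $z$ and $w$ decouple. For small $\alpha>0$, the quantity $E_i+\alpha\big(m(\dot w,w)+\frac12b(w)\big)$ is comparable to $E_i$. Its derivative is $-b(\dot w)+\alpha|\dot w|^2-\alpha a(w)\le-cE_i$.
\end{proof}

\section{Static Contacts}\label{sec:static}

\subsection{The Half-Space}

Let $X$ be the space of the fields $U\in L^6$ on $\R^3_+=\{y_3>0\}$ with $\nabla U\in L^2$. Let $\ha$ and $\hb$ be the elastic and viscous forms on square integrable strains in $\R^3_+$. For a pressure $p\in L^{4/3}(\R^2)$, let $U[p]\in X$ be the solution of
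\[
\ha(\nabla^sU,\nabla^s\varphi)=\int_{\R^2}p\,\varphi_3\qquad(\varphi\in X).
\]
We use two classical facts \cite[Chapters 3 and 4]{Johnson}. By Boussinesq's formula, $U[p]$ is the convolution of $p$ with a kernel that is homogeneous of degree $-1$ and continuous away from the origin. On the boundary, with $y'=(y_1,y_2)$,
\begin{equation}\label{eq:bouss}
U_3[p](y')=\frac1{\pi\kappa}\int_{\R^2}\frac{p(\xi)}{|y'-\xi|}\,d\xi .
\end{equation}
Second, Hertz's pressure $p_\delta=\frac3{2\pi}(\delta-|y'|^2)_+^{1/2}$ has integral $\delta^{3/2}$ and satisfies
\begin{equation}\label{eq:hertz}
U_3[p_\delta](y')\ge\delta-\tfrac12|y'|^2,\qquad\text{with equality where }p_\delta>0 .
\end{equation}

Define Hertz's strain $\Sigma(Z)=\nabla^sU[p_\delta]$, with $\delta=Z_-$.

\begin{lem}\label{lem:sigma}
The map $\Sigma:\R\to L^2(\R^3_+)$ is of class $C^1$, and
\[
\tfrac12\ha(\Sigma)=P,\qquad\ha(\Sigma')=P'',\qquad\hb(\Sigma')=AP''.
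\]
\end{lem}

\begin{proof}
The derivative $\partial_\delta p_\delta$ equals $\frac3{4\pi}(\delta-|y'|^2)^{-1/2}$ on the contact disc and vanishes outside. It is continuous in $\delta$ with values in $L^{4/3}$, and its norm is $C\delta^{1/4}$. Hence $\Sigma$ is $C^1$. The first identity follows by integrating \eqref{eq:hertz} against $p_\delta$. Differentiating \eqref{eq:hertz} gives $U_3[\partial_\delta p_\delta]=1$ on the disc, so $\ha(\Sigma')=\int\partial_\delta p_\delta=\frac32\delta^{1/2}$.

For the last identity, fix any $p$ and let $U^\theta$ be the solution for the form $\ha+\theta\hb$. Testing the equation of $U^\theta$ with $U^0$, and conversely, gives
\[
\theta\,\hb(\nabla^sU^\theta,\nabla^sU^0)=\int p\,(U^0_3-U_3^\theta)
=\Big(1-\frac{\kappa(\lambda,\mu)}{\kappa(\lambda+\theta\lambda',\mu+\theta\mu')}\Big)\ha(\nabla^sU^0),
\]
where the second equality is \eqref{eq:bouss}. Divide by $\theta$ and let $\theta\to0^+$.
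\end{proof}

\subsection{The Ball}

For $\eps>0$ write $u=\eps^4Z\ez+\eps^5W$, with $W\in V_0$. The condition $u\in K$ becomes
\begin{equation}\label{eq:Keps}
\frac{|x|^2}{2\eps^4}+Z+\eps W_3\ge0\quad\text{on }\partial\Omega .
\end{equation}
Let $P_\eps(Z)$ be the minimum of $\frac12a(W)$ under \eqref{eq:Keps}. This function is finite and convex, and it vanishes exactly for $Z\ge0$. Also $P_\eps(Z)=\eps^{-10}P_1(\eps^4Z)$.

We magnify the strain near the pole by setting $S_\eps W(y)=\eps^3(\nabla^sW)(\eps^2y)$ in $\eps^{-2}\Omega$, and $S_\eps W=0$ in the rest of $\R^3_+$. Then
\[
\ha(S_\eps W)=a(W),\qquad\hb(S_\eps W)=b(W).
\]

\begin{lem}\label{lem:static}
As $\eps\to0$, $P_\eps\to P$ locally uniformly. If $(Z_\eps,W_\eps)$ satisfies \eqref{eq:Keps}, $Z_\eps\to Z$ and $\limsup\frac12a(W_\eps)\le P(Z)$, then $S_\eps W_\eps\to\Sigma(Z)$ strongly in $L^2$.
\end{lem}

\begin{proof}
Let $(Z_\eps,W_\eps)$ satisfy \eqref{eq:Keps}, with $Z_\eps\to Z$ and $W_\eps$ bounded, and put $\delta=Z_-$. Extend $W_\eps$ boundedly to $H^1(\R^3)$. The fields $U_\eps(y)=\eps W_\eps(\eps^2y)$ are bounded in $L^6$, with gradients bounded in $L^2$. Along a subsequence they converge weakly to some $U$, and $S_\eps W_\eps\rightharpoonup\nabla^sU$ in $L^2(\R^3_+)$.

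Over a fixed disc, the lower boundary of $\eps^{-2}\Omega$ is a graph of height $O(\eps^2)$. The traces of $U_\eps$ on this graph and on the plane differ by $O(\eps)$ in $L^2$. Hence \eqref{eq:Keps} gives $U_3\ge-Z-\frac12|y'|^2$ on the plane. Now
\[
\tfrac12a(W_\eps)=P(Z)+\ha\big(\Sigma(Z),S_\eps W_\eps-\Sigma(Z)\big)+\tfrac12\ha\big(S_\eps W_\eps-\Sigma(Z)\big).
\]
By \eqref{eq:hertz}, the middle term tends to $\int p_\delta(U_3-\delta+\frac12|y'|^2)\ge0$. This proves the second assertion, and also that $\liminf P_\eps(Z)\ge P(Z)$.

For the opposite inequality take $\delta'>\delta$. The field $U[p_{\delta'}]$ is symmetric, bounded, and continuous up to the boundary. Let $\Psi$ be its product with a radial cutoff at a large radius. As the radius grows, $\Psi\to U[p_{\delta'}]$ in $X$. Put
\[
W(x)=\eps^{-1}\Psi(x/\eps^2)-c_\eps\ez,
\]
where $c_\eps=O(\eps^5)$ is chosen so that $W\in V_0$. Then \eqref{eq:Keps} holds for small $\eps$. Where $|x|/\eps^2$ exceeds a fixed constant, this is because $\Psi$ is bounded. Elsewhere it follows from \eqref{eq:hertz}, continuity, and the margin $\delta'-\delta$. So $\limsup P_\eps(Z)\le\frac12\ha(\nabla^s\Psi)$. Remove the cutoff and let $\delta'\to\delta$. Finally, pointwise convergence of convex functions is locally uniform.
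\end{proof}

Let $E_{min}=\min_z(P_1(z)+\gamma z)$. With $\eps=\gamma^{1/6}$, it equals $\gamma^{5/3}\min_Z(P_\eps(Z)+Z)$. The convex functions $P_\eps(Z)+Z$ converge to a coercive one. Hence their sublevel sets are bounded uniformly for small $\eps$, and for small $\gamma\ge0$ every solution satisfies
\begin{equation}\label{eq:kinetic}
\tfrac12|\dot u|^2\le E-E_{min}\le E+C\gamma^{5/3}.
\end{equation}

\section{Slow Contacts}\label{sec:slow}

\subsection{Scaling}

In Hertz's theory, an impact of speed $\eps^5$ lasts a time of order $1/\eps$ and has depth of order $\eps^4$. Consider a sequence $\eps\to0$, solutions $u_\eps$ with gravity $\gamma=\eps^6g_\eps$, and times $t_\eps$. Put
\[
u_\eps(t_\eps+s/\eps)=\eps^4Z_\eps(s)\ez+\eps^5W_\eps(s).
\]
Primes on $Z_\eps$, $W_\eps$ and $\chi$ denote derivatives in $s$. The rescaled energy $\cE_\eps=\eps^{-10}E$ satisfies
\begin{equation}\label{eq:rescaled}
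\cE_\eps=\tfrac12Z_\eps'^2+g_\eps Z_\eps+\tfrac12\eps^2|W_\eps'|^2+\tfrac12a(W_\eps),\qquad
\frac{d\cE_\eps}{ds}=-\eps\,b(W_\eps').
\end{equation}

\begin{prop}\label{prop:slow}
Suppose that $g_\eps\to g<\infty$, that $Z_\eps(0)$ is bounded, and that $\cE_\eps$ is defined and uniformly bounded above on $(-s_0,\infty)$ for some $s_0>0$. Along a subsequence, the following hold on $(-s_0,\infty)$.
\begin{enumerate}
\item[(i)] $Z_\eps\to Z$ in $C^1_{loc}$, where $Z''=-g+Z_-^{3/2}$. Moreover, $\cE_\eps$ converges locally uniformly to the constant $\frac12Z'^2+gZ+P(Z)$.
\item[(ii)] For every fixed $L>0$, $D_{L\eps}Z_\eps'\to Z''$ locally uniformly.
\item[(iii)] $b(W_\eps')\to AP''(Z)Z'^2$ in $L^1_{loc}$.
\item[(iv)] Suppose also that the solutions land with speed at most $1$, and let $d>0$. For small $\eps$, every component of $\{s>0:Z_\eps(s)>d\}$ corresponds to a flight, during which $x_3+u_3\ge d\eps^4/2$ on $\partial\Omega$.
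\end{enumerate}
\end{prop}

No assumption is made on how the energy is shared between translation and vibration. This is what allows us to apply the proposition at every bounce.

\subsection{The Motion of the Center of Mass}

By \eqref{eq:rescaled}, $Z_\eps'^2\le C(1+|Z_\eps|)$. Therefore, on each compact interval $J\subset(-s_0,\infty)$,
\begin{equation}\label{eq:apriori}
|Z_\eps|+|Z_\eps'|+\|W_\eps\|+\eps|W_\eps'|\le C,\qquad\eps\int_J\|W_\eps'\|^2ds\le C .
\end{equation}
The non-negative measures $F_\eps=Z_\eps''+g_\eps$ are locally bounded.

Fix $Y\in\R$, and let $\Phi$ be the minimizer that defines $P_\eps(Y)$. In \eqref{eq:VI} use the time-independent field $\eps^4Y\ez+\eps^5\Phi$. This gives
\begin{multline*}
0\le\int\chi(Y-Z_\eps)\,dF_\eps+\int\Big[\chi\,a(W_\eps,\Phi-W_\eps)+\eps\chi\,b(W_\eps',\Phi-W_\eps)\\
+\eps^2\chi|W_\eps'|^2-\eps^2\chi'm(W_\eps',\Phi-W_\eps)\Big]ds .
\end{multline*}
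By the convexity of $a$ and \eqref{eq:apriori}, for $\chi\ge0$ supported in $J$,
\begin{multline}\label{eq:subdiff}
\int\chi(Y-Z_\eps)\,dF_\eps+\int\chi\big[P_\eps(Y)-\tfrac12a(W_\eps)\big]ds\\
\ge-C_{J,Y}\int(\eps\chi+\eps^2|\chi'|)\|W_\eps'\|\,ds .
\end{multline}

\begin{proof}[Proof of (i)]
Pass to a subsequence along which $Z_\eps\to Z$ locally uniformly and $\frac12a(W_\eps)\to\alpha$ weakly-$*$ in $L^\infty_{loc}$. Then $F_\eps\to F=Z''+g$ as measures. Since $\frac12a(W_\eps)\ge P_\eps(Z_\eps)$, Lemma \ref{lem:static} gives $\alpha\ge P(Z)$. For fixed $\chi$, the right side of \eqref{eq:subdiff} is $O(\eps^{1/2})$. Hence, as measures,
\begin{equation}\label{eq:limitVI}
(Y-Z)F+P(Y)-\alpha\ge0\qquad\text{for every }Y\in\R .
\end{equation}
Taking $Y<\min_JZ$ shows that $F$ is a locally bounded function. So, for almost every $s$, \eqref{eq:limitVI} holds for all rational $Y$, and then for all $Y$. The choice $Y=Z(s)$ gives $\alpha=P(Z)$. Now \eqref{eq:limitVI} says that $-F$ is a subgradient of $P$ at $Z$, that is, $F=Z_-^{3/2}$.

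The convex functions $Z_\eps+g_\eps s^2/2$ converge to a $C^1$ function, so their derivatives converge locally uniformly. By \eqref{eq:apriori}, $\eps^2|W_\eps'|^2\to0$ in $L^1_{loc}$. Thus $\cE_\eps$ converges in distributions to the constant $\frac12Z'^2+gZ+P(Z)$. Since $\cE_\eps$ is monotone, the convergence is locally uniform.
\end{proof}

By (i) and \eqref{eq:rescaled}, the last bound in \eqref{eq:apriori} improves to
\begin{equation}\label{eq:small}
\eps\int_J\|W_\eps'\|^2ds\to0 .
\end{equation}

\begin{proof}[Proof of (ii)]
Let $s_\eps\to\bar s>-s_0$. In \eqref{eq:subdiff} take $\chi(s)=\chi_0((s-s_\eps)/\eps)$, with a fixed non-zero $\chi_0\ge0$. By the Cauchy--Schwarz inequality and \eqref{eq:small}, the right side is $o(\eps)$. So the averages $\bar F_\eps=\int\chi\,dF_\eps/\int\chi\,ds\ge0$ satisfy
\[
\big(Y-Z(\bar s)+o(1)\big)\bar F_\eps+P(Y)-P(Z(\bar s))\ge o(1).
\]
A choice $Y<Z(\bar s)$ shows that they are bounded. Since $Y$ is arbitrary, their only possible limit is $-P'(Z(\bar s))$. As $F_\eps\ge0$, we may squeeze the indicator of $[0,L]$ between two functions $\chi_0$. This gives $D_{L\eps}Z_\eps'(s_\eps)\to Z''(\bar s)$.
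\end{proof}

\subsection{The Rate of Dissipation}

\begin{proof}[Proof of (iii)]
Let $C_K$ be such that $|w|^2\le C_Kb(w)$ on $V_0$. Set
\[
L=8C_K,\qquad h=L\eps .
\]
Fix $\chi\ge0$ with support in the interior of $J$. In the rescaled variables, \eqref{eq:key} reads
\begin{equation}\label{eq:key2}
\int\chi\,a(D_hW_\eps)\,ds+I_0\le I_1+I_2+I_3+I_4+I_5,
\end{equation}
where, omitting the index $\eps$ from $W_\eps$,
\begin{align*}
I_0&=\frac2L\int\chi\,b(W',W'-D_hW),&
I_1&=\frac1{L^2}\int\chi|\Delta_hW'|^2,\\
I_2&=\frac{2\eps}L\int\chi'\,m(W',W'-D_hW),&
I_3&=\int\chi\,(D_hZ_\eps')^2,\\
I_4&=\frac2h\int\chi'Z_\eps'(Z_\eps'-D_hZ_\eps),&
I_5&=\frac2h\int(D_{-h}\chi-\chi')\big(Z_\eps'^2+\eps^2|W'|^2-\cE_\eps\big).
\end{align*}
The quotient $D_hf$ is the mean of $f'(\cdot+\tau)$ over $0<\tau<h$. Hence, for a symmetric bilinear form $\beta$ and a compactly supported weight $\omega$,
\begin{multline}\label{eq:polar}
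2\int\omega\,\beta(f',f'-D_hf)\,ds\\
=\frac1h\int_0^h\!\!\int\Big[\omega\,\beta(\Delta_\tau f')+\big(\omega(s)-\omega(s-\tau)\big)\beta(f')\Big]ds\,d\tau .
\end{multline}

\emph{The terms containing $W'$.} The fast oscillations of the strain rate are measured by
\[
Q_\eps=\frac1h\int_0^h\!\!\int\chi\,b(\Delta_\tau W')\,ds\,d\tau .
\]
By \eqref{eq:small}, $h\int_J\|W'\|^2\to0$. Thus $I_2\to0$, and \eqref{eq:polar} gives $I_0=Q_\eps/L+o(1)$. Next,
\[
b(\Delta_hW'(s))\le2b(\Delta_\tau W'(s))+2b(\Delta_{h-\tau}W'(s+\tau)).
\]
Multiply by $\chi(s)$, integrate, and average over $0<\tau<h$. In the last term, replacing $\chi(s)$ by $\chi(s+\tau)$ costs $O(h\int_J\|W'\|^2)=o(1)$. We obtain
\[
I_1\le\frac{4C_K}{L^2}Q_\eps+o(1)=\frac{Q_\eps}{2L}+o(1).
\]

\emph{The remaining terms.} By (ii), $I_3\to\int\chi Z''^2$. Since $Z_\eps'+g_\eps s$ is monotone, (ii) also gives $|\Delta_\tau Z_\eps'|\le Ch$ for $0<\tau<h$. Then \eqref{eq:polar}, with $\omega=\chi'$, yields $I_4\to\frac12\int\chi''Z'^2$. Finally, $\frac2h(D_{-h}\chi-\chi')\to-\chi''$ uniformly, so (i) gives
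\[
I_5\to-\int\chi''\big(\tfrac12Z'^2-gZ-P(Z)\big).
\]
The equation $Z''=-g-P'(Z)$ implies $(gZ+P(Z))''=P''(Z)Z'^2-Z''^2$. Therefore
\[
I_3+I_4+I_5\to\int\chi Z''^2+\int\chi''\big(gZ+P(Z)\big)=\int\chi P''(Z)Z'^2 .
\]

\emph{Conclusion.} Let $G=\Sigma'(Z)Z'$ be the strain rate of Hertz's motion. By Lemma \ref{lem:sigma}, $\ha(G)=P''(Z)Z'^2$. So \eqref{eq:key2} has become
\begin{equation}\label{eq:sharp}
\limsup_{\eps\to0}\Big[\int\chi\,\ha(D_hS_\eps W_\eps)\,ds+\frac{Q_\eps}{2L}\Big]\le\int\chi\,\ha(G)\,ds .
\end{equation}
By (i) and \eqref{eq:rescaled}, $\limsup\frac12a(W_\eps(s))\le P(Z(s))$ for each $s$. Lemma \ref{lem:static} and dominated convergence give $S_\eps W_\eps\to\Sigma(Z)$ in $L^2_{loc}(L^2)$. Hence $D_hS_\eps W_\eps\to G$ in distributions. As $\chi$ is arbitrary in \eqref{eq:sharp}, this sequence is bounded in $L^2_{loc}(L^2)$, and it converges weakly there. Expanding the square and using \eqref{eq:sharp}, we find
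\[
\int\chi\,\ha(D_hS_\eps W_\eps-G)\,ds\to0,\qquad Q_\eps\to0 .
\]
By Jensen's inequality, $\int\chi\,b(W_\eps'-D_hW_\eps)\le Q_\eps$. Thus $S_\eps W_\eps'\to G$ strongly in $L^2_{loc}(L^2)$. It follows that $b(W_\eps')=\hb(S_\eps W_\eps')$ converges in $L^1_{loc}$ to $\hb(G)=AP''(Z)Z'^2$.
\end{proof}

\begin{proof}[Proof of (iv)]
By \eqref{eq:kinetic}, $|\dot u_\eps|\le C\eps^5$ for $s>-s_0$, and $|\dot u_\eps|\le C$ at earlier times. Lemma \ref{lem:below} gives, for all $s>0$,
\[
w_3\ge-C(\eps^5+e^{-cs_0/\eps})\ge-d\eps^4/2\qquad\text{on }\partial\Omega,
\]
once $\eps$ is small. Now apply Lemma \ref{lem:flight}.
\end{proof}

\section{The Sequence of Bounces}\label{sec:bounces}

Let $Z^0$ solve $Z''=Z_-^{3/2}$ with $Z(0)=0$, $Z'(0)=-1$. It is negative on an interval $(0,s_c)$ and equals $s-s_c$ afterwards. By the definition of $C_0$,
\begin{equation}\label{eq:C0}
\int_0^{s_c}P''(Z^0)\big((Z^0)'\big)^2ds=C_0 .
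\end{equation}

\subsection{Proof of Theorem \ref{thm:fifth}}

It suffices to prove the assertion along a subsequence of an arbitrary sequence of solutions with $v\to0$. Apply Proposition \ref{prop:slow} with $\eps=v^{1/5}$ and $t_\eps=0$. The limit is $Z^0$.

At $s=s_c+1$, both $Z_\eps$ and $Z_\eps'$ tend to $1$. Since $Z_\eps'$ is non-decreasing, (iv) shows that the ball is in flight for all $s>s_c+1$. By Lemma \ref{lem:flight}, its internal energy at $s=s_c+2$ is $O(e^{-c/\eps})$. By \eqref{eq:rescaled}, (iii) and \eqref{eq:C0}, the energy dissipated up to that moment is $(C_0A+o(1))\eps^{11}$. Hence
\[
\tfrac12(1-r^2)\eps^{10}=(C_0A+o(1))\eps^{11},
\]
with $r\to1$. This is the assertion.\qed

\subsection{Proof of Theorem \ref{thm:map}}

The times $t_n$ are constructed one after the other, as long as $H_n\ge-\eta$. If every step succeeds, the construction ends, because \eqref{eq:map} bounds the loss at each step from below.

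Suppose the theorem is false. Then there is a sequence of solutions with $v\to0$ and $H_0=v^2/(2\gamma^{5/3})\to\infty$, each with a first index $n$ at which the construction fails. That is, $t_n$ is defined and $H_n\ge-\eta$, but no $t_{n+1}$ has all the stated properties.

We first bound the energy before $t_n$. At the earlier steps $k<n$, \eqref{eq:map} and \eqref{eq:largeH} give
\begin{equation}\label{eq:step}
H_k-H_{k+1}\le C\gamma^{1/6}(1+H_k)^{11/10}\le Cv^{1/5}(1+H_k),\qquad t_{k+1}-t_k\ge c\gamma^{-1/6}.
\end{equation}
Consequently
\begin{equation}\label{eq:past}
E(t)\le2\gamma^{5/3}(1+H_n)\qquad\text{for }t>t_n-c\gamma^{-1/6}.
\end{equation}
This also holds for $n=0$, since the initial fall lasts $v/\gamma\gg\gamma^{-1/6}$. Note also that $\dot z(t_n)\le0$. After passing to a subsequence, one of two cases occurs.

\subsubsection{The case $H_n\to H<\infty$}

Here $n\ge1$. By \eqref{eq:past}, Proposition \ref{prop:slow} applies at the time $t_n$, with $\eps=\gamma^{1/6}$ and $g=1$. The limit $Z$ is the periodic orbit of energy $H\ge-1/2$, with $Z(0)=-1$ and $Z'(0)<0$. On $(0,\Pi(H)]$ it meets the level $-1$ twice, both times transversally: once upward, and once downward at $s=\Pi(H)$.

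By the $C^1$ convergence, there is a first excursion after $t_n$, and it ends at a time $t_{n+1}$ with $\eps(t_{n+1}-t_n)\to\Pi(H)$. By (iii),
\[
\frac{H_n-H_{n+1}}{\eps}\to AD(H).
\]
If $H_n\ge\eta$ along the sequence, then $Z$ is positive on an interval of length $2(2H)^{1/2}$. Part (iv), with $d$ small, gives the required flight. So the step does not fail.

\subsubsection{The case $H_n\to\infty$}

Put $\eps=(2E(t_n))^{1/10}=\gamma^{1/6}(2H_n)^{1/10}$. Then $g_\eps\to0$. The level that defines the excursions is $Z_\eps=-g_\eps^{2/3}$, and it tends to zero. By \eqref{eq:past}, Proposition \ref{prop:slow} applies at $t_n$, and the limit is $Z^0$. Exactly one excursion begins in $0<s<s_c+2$, near $s_c$. The energy dissipated on this interval is $(C_0A+o(1))\eps^{11}$.

Let $t'=t_n+(s_c+1)/\eps$. By (iv), the ball remains in flight as long as $z>\eps^4/2$. Its center therefore follows a parabola until the time
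\[
t''=t'+2\dot z(t')/\gamma,\qquad t''-t'\sim2\eps^5/\gamma\gg1/\eps,
\]
when $z(t'')=z(t')\sim\eps^4$ and $\dot z(t'')\sim-\eps^5$. By Lemma \ref{lem:flight}, the energy dissipated on $(t'+1/\eps,t'')$ is $O(e^{-c/\eps})$.

Apply Proposition \ref{prop:slow} again, at the time $t''$. The limit equals $1-s$ for $0\le s\le1$. So the excursion ends at $t_{n+1}=t''+(1+o(1))/\eps$. By (iii), the energy dissipated on $(t'',t_{n+1})$ is $o(\eps^{11})$. Altogether,
\[
H_n-H_{n+1}\sim C_0A\gamma^{1/6}(2H_n)^{11/10},\qquad t_{n+1}-t_n\sim t''-t'\sim2(2H_n)^{1/2}\gamma^{-1/6}.
\]
By \eqref{eq:largeH}, the step does not fail in this case either.\qed

\subsection{Proof of the Main Theorem \ref{thm:main}}

Fix a small $\eta>0$ and use Theorem \ref{thm:map}. We claim that, for $v$ and $\gamma^{5/6}/v$ small enough, there is no flight $(t,t+\ell)$ with $t\ge t_{M+1}$.

Otherwise, apply Proposition \ref{prop:slow} at such times $t$, with $\eps=\gamma^{1/6}$. By \eqref{eq:step}, $H_M$ is bounded and $t-t_M\ge c/\eps$, so the energy hypothesis holds. The values $Z_\eps(0)$ are bounded because they lie in the sublevel set $\{Z:P_\eps(Z)+Z\le0\}$. The limit has energy at most $-\eta$, hence $Z(0)\le-\eta$ and $Z''(0)>-1$. But the flight gives $D_{\ell\eps}Z_\eps'(0)=-1$, which contradicts (ii).

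Let $M'$ be the last index with $H_{M'}\ge\eta$. The excursions of index $n\le M'$ contain flights much longer than $\ell$. With the claim, this gives
\begin{equation}\label{eq:squeeze}
M'+1\le N_\ell\le M+1,\qquad t_{M'}\le T_\ell\le t_{M+1}+\ell .
\end{equation}

By \eqref{eq:step}, \eqref{eq:largeH} and continuity, the ratios $D(H)/D(H_n)$ and $\Pi(H)/\Pi(H_n)$ tend to $1$, uniformly for $n\le M$ and $H\in[H_{n+1},H_n]$. Summing \eqref{eq:map}, we obtain for every $k\le M+1$
\[
A\gamma^{1/6}k=(1+O(\eta))\int_{H_k}^{H_0}\frac{dH}{D(H)},\qquad
A\gamma^{1/3}t_k=(1+O(\eta))\int_{H_k}^{H_0}\frac{\Pi(H)}{D(H)}\,dH .
\]
Here $H_0\to\infty$, $H_{M'}\to\eta$ and $H_{M+1}\to-\eta$. For $k=M'$ and for $k=M+1$, the first integral tends to $C_*+O(\eta)$. By \eqref{eq:largeH}, the second is asymptotic to
\[
\frac{5}{2C_0}(2H_0)^{2/5}=\frac5{2C_0}\,v^{4/5}\gamma^{-2/3}.
\]
Insert these values in \eqref{eq:squeeze} and let $\eta\to0$.\qed

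\section{Asymptotic State}\label{sec:asymptotic}

It remains to prove Theorem \ref{thm:rest}. Integrating the constraint over $\partial\Omega$ gives $z\ge-1-C\|w\|$. So $\frac12a(w)+\gamma z$ is coercive on $K$, and it has a minimizer $z_*\ez+w_*$. By the convexity of $K$,
\begin{equation}\label{eq:convex}
\tfrac12a(w)+\gamma z-E_{min}\ge\tfrac12a(w-w_*)\qquad\text{on }K .
\end{equation}
Hence the minimizer is unique. Along a solution, $z$, $\|w\|$ and $|\dot u|$ are bounded for large times, and $\int^\infty\|\dot w\|^2dt<\infty$.

Let $\tau_j\to\infty$. Along a subsequence, and locally uniformly on $\R$, $z(\tau_j+\cdot)$ converges to a function $\zeta$ and $\frac12a(w(\tau_j+\cdot))$ converges to a \emph{constant} $\alpha$. Inequality \eqref{eq:subdiff} holds for these translates with $\eps=1$, and its right side tends to zero. The argument that follows \eqref{eq:limitVI} shows that $P_1(\zeta)=\alpha$, that $\ddot\zeta$ is a locally bounded function, and that $-(\ddot\zeta+\gamma)\in\partial P_1(\zeta)$.

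Suppose $\alpha=0$. Then $\zeta\ge0$. Lemma \ref{lem:static} gives $P_1(z)=O(|z|^{5/2})$ near $0$, so $\partial P_1(\zeta)=\{0\}$. Hence $\ddot\zeta=-\gamma$ on $\R$, which is impossible for a non-negative function.

So $\alpha>0$. Since $P_1$ is strictly decreasing on $(-\infty,0]$, $\zeta$ is constant. Then $-\gamma\in\partial P_1(\zeta)$, that is, $P_1(\zeta)+\gamma\zeta=E_{min}$. As in the proof of (i), $\dot z(\tau_j+\cdot)\to0$ and $E(\tau_j+\cdot)\to E_{min}$.

Thus $E(t)\to E_{min}$. By \eqref{eq:convex}, $w\to w_*$, $z\to z_*$ and $\dot z\to0$. A flight of length $\ell$ changes $\dot z$ by $\gamma\ell$, so none occurs at large times.\qed

\section{Discussion and Conclusions}\label{sec:discussion}

Let us restore the dimensions. For a ball of mass $m_0$, radius $R_0$, Young's modulus $Y_0$ and Poisson's ratio $\nu$, Hertz's stiffness is $k=4Y_0\sqrt{R_0}/(3(1-\nu^2))$. With gravity $g_0$, the results read
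\[
1-r\sim C_0A\Big(\frac k{m_0}\Big)^{2/5}v^{1/5},\qquad
N_\ell\sim\frac{C_*}{A}\Big(\frac{m_0}k\Big)^{1/3}g_0^{-1/6}.
\]
In terms of the shear viscosity $\eta_1=\mu'$ and the bulk viscosity $\eta_2=\lambda'+\frac23\mu'$, formula \eqref{eq:A} becomes
\[
A=\frac{1+\nu}{Y_0(1-\nu)}\Big[\frac43\eta_1(1-\nu+\nu^2)+\eta_2(1-2\nu)^2\Big].
\]
This is the constant of \cite{BPG,GSPB}. By reflection in the floor, Theorem \ref{thm:fifth} also describes the mirror-symmetric head-on collision of two equal balls.

We can now answer, for a continuum ball, the two doubts raised in \cite{CMP}. The first concerned the meaning of $t_\infty$. In the rigid model $v_{n+1}=r(v_n)v_n$, with $r$ as in Theorem \ref{thm:fifth}, one has $v_n^{4/5}-v_{n+1}^{4/5}\sim\frac45C_0Av_n$. Summing the times of flight $2v_n/\gamma$ gives $t_\infty\sim5v^{4/5}/(2C_0A\gamma)$. So the collapse time is the stopping time to leading order, although the rigid model gives the wrong number of bounces.

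The second doubt concerned repeated impacts. Define $r_n=(H_{n+1}/H_n)^{1/2}$. As long as $H_n$ stays above a positive constant, Theorem \ref{thm:map} gives
\[
1-r_n\sim A\gamma^{1/6}\,\frac{D(H_n)}{2H_n}.
\]
For speeds much larger than $\gamma^{5/6}$ this is the one-fifth law. But $D(0)>0$, so $D(H)/H$ diverges both as $H\to\infty$ and as $H\to0^+$. Along the sequence of bounces, the restitution coefficient comes within a distance of order $\gamma^{1/6}$ of $1$ and then moves away again. A decline at the lowest speeds was observed by Falcon, Laroche, Fauve and Coste \cite{Falcon}. In the limit studied here it is caused by the weight of the ball, since the flights are long enough to damp the vibrations.

The results have limits. The material is fixed and we obtain no rate of convergence, so we do not cover a ball so weakly damped that it still vibrates at the next impact, as in the simulations of \cite{CMP}. The kinematics is linear and the solutions are axially symmetric. Finally, although $\ell$ is arbitrary and does not appear in the asymptotic formulas, we do not exclude flights shorter than $\ell$ after $T_\ell$. Whether a continuum ball can perform infinitely many such flights, as the two-mass model does, is left open.

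\section{Appendix}

\begin{lem}\label{lem:interp}
For $f\in H^1(\Omega)$ one has $|f|^2\le C\|f\|\,\|f\|_{H^{-1}}$, where $H^{-1}$ is the dual of $H^1_0(\Omega)$.
\end{lem}

\begin{proof}
For $0<d\le1/4$ let $\zeta=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/d)$. Compare $f$ in the boundary layer of width $d$ with its values at a distance $d$ further inside, along the radii. This gives
\[
|f|^2\le C\int_\Omega\zeta f\cdot f+Cd^2\|f\|^2\le C\|f\|_{H^{-1}}\big(\|f\|+|f|/d\big)+Cd^2\|f\|^2 .
\]
Choose $d=c|f|/\|f\|$, with $c$ small enough to absorb the last term.
\end{proof}

\begin{lem}\label{lem:creep}
The solution of \eqref{eq:creep} satisfies \eqref{eq:creepbound}, with constants independent of $\psi$.
\end{lem}

\begin{proof}
Choose $0<c_1<c_2$ such that the ratio of the elastic to the viscous quadratic form, on symmetric matrices, lies in $[c_1,c_2]$. Let $\theta\in\mathbb C\setminus[-c_2,-c_1]$. The form $a+\theta b$ has Lam\'e constants $\lambda_\theta=\lambda+\theta\lambda'$ and $\mu_\theta=\mu+\theta\mu'$. After multiplication by a constant of modulus one, it has a coercive real part. So there is a unique $R^\theta$ in the complexification of $V_0$ with
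\[
(a+\theta b)(R^\theta,\varphi)=\int_{\partial\Omega}\psi\varphi_3\qquad(\varphi\in V_0).
\]
It is the static response to the traction $\psi\ez$, balanced by a uniform body force. The operator that represents $a$ in the scalar product $b$ is self-adjoint, with spectrum in $[c_1,c_2]$. Hence
\begin{equation}\label{eq:contour}
R(t)=\frac1{2\pi i}\oint_\Gamma e^{\theta t}R^\theta\,d\theta,
\end{equation}
where $\Gamma$ is a fixed contour around $[-c_2,-c_1]$ in the half-plane $\operatorname{Re}\theta\le-c_1/2$.

We use two standard facts on the traction problem for a coercive elliptic system in a smooth bounded domain \cite{Seeley,HW}. Their constants are uniform for $\theta$ in the compact set $\Gamma$.
\begin{enumerate}
\item[(a)] A square integrable body force with zero traction gives a solution in $H^2(\Omega)$.
\item[(b)] The map from the traction to the boundary displacement is a classical pseudodifferential operator of order $-1$. Its principal symbol is that of the tangent half-space.
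\end{enumerate}
Since $H^2(\Omega)\subset C(\bar\Omega)$, (a) and duality give $|R^\theta|\le C\|\psi\|_{L^1}=C$. With \eqref{eq:contour}, this proves the first bound in \eqref{eq:creepbound}.

A classical operator of order $-2$ on a surface has a kernel that is at most logarithmic. By (b), the kernel of the traction-to-displacement map is therefore the Boussinesq--Cerruti tensor \cite[Chapter 3]{Johnson}, up to a logarithmic error. The entries of this tensor that couple normal and tangential directions are antisymmetric. At a distance $\varrho$ in the unit direction $\xi$, its quadratic form on any unit vector $\mathbf e$ is thus
\[
\frac{1-\nu+\nu q}{2\pi\mu\varrho}=\frac1{4\pi\varrho}\Big(\frac{1+q}{\mu}+\frac{1-q}{\lambda+\mu}\Big),\qquad q=(\mathbf e\cdot\xi)^2,\quad\nu=\frac{\lambda}{2(\lambda+\mu)}.
\]
This formula extends to $\lambda_\theta,\mu_\theta$ by analyticity in $\theta$. Hence $R^\theta_3(x)=\int_{\partial\Omega}G_\theta(x,y)\psi(y)\,dy$ on $\partial\Omega$, where
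\[
G_\theta(x,y)=\frac1{4\pi\varrho}\Big(\frac{1+q}{\mu_\theta}+\frac{1-q}{\lambda_\theta+\mu_\theta}\Big)+O(1+|\log\varrho|),
\]
with $\varrho=|x-y|\le2$ and $q=(x_3-y_3)^2/\varrho^2\in[0,1]$.

The poles of $1/\mu_\theta$ and $1/(\lambda_\theta+\mu_\theta)$ lie in $[-c_2,-c_1]$. Their residues $1/\mu'$ and $1/(\lambda'+\mu')$ are \emph{positive}. By \eqref{eq:contour}, the kernel of the map $\psi\mapsto R_3(t)$ is therefore at least
\[
c\,e^{-c_2t}\varrho^{-1}-Ce^{-c_1t/2}(1+|\log\varrho|).
\]
Since $1+|\log\varrho|\le C\varrho^{-1/2}$, this is non-negative when $\varrho$ is below a small multiple of $e^{-2c_2t}$. For larger $\varrho$ it is at least $-C(1+t)e^{-c_1t/2}$. As $\psi\ge0$ has integral $1$, the second bound in \eqref{eq:creepbound} follows.
\end{proof}

The last lemma is the usual penalty construction \cite{Jarusek,PS}, adapted to our class of solutions.

\begin{lem}\label{lem:existence}
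For every $\gamma\ge0$ and $v>0$ there is a solution that lands with speed $v$.
\end{lem}

\begin{proof}
Replace the contact conditions in \eqref{eq:pde} by $p=j(x_3+u_3)_-$. This is a globally Lipschitz perturbation of the linear problem. It has a solution $u_j$ in $V$ that coincides with the rigid fall for $t\le0$. Its reaction $\Lambda_j$ satisfies $\Lambda_j(\chi(\varphi-u_j))\ge0$ for every $\varphi$ with values in $K$.

The energy identity bounds $u_j$ in $H^1_{loc}(I;V)$, and it bounds $j\int_{\partial\Omega}(x_3+u_{j,3})_-^2$ locally in time. So a subsequence converges weakly to some $u$ with values in $K$. The accelerations are bounded in $L^2_{loc}(H^{-1})$. By the Aubin--Lions lemma, $\dot u_j\to\dot u$ in $L^2_{loc}(L^2)$.

Let $y_j=u_j-u$, which vanishes for $t\le0$, and take $\chi$ non-increasing on $t\ge0$. We have $\Lambda_j(\chi y_j)\le0$ and $\Lambda(\chi y_j)\to0$. Subtracting,
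\[
\int\big[\chi\,a(y_j)-\tfrac12\dot\chi\,b(y_j)\big]dt\le\int m\big(\dot y_j,\dot\chi y_j+\chi\dot y_j\big)dt+o(1)\to0 .
\]
Thus $u_j\to u$ strongly in $L^2_{loc}(V)$. We may now pass to the limit in $\Lambda_j(\chi(\varphi-u_j))\ge0$ for every $\chi\ge0$, which gives \eqref{eq:VI}.
\end{proof}

\end{document}
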